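\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The GC functional determines the drift]{The small noise large deviations of the Gallavotti-Cohen functional determine the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Large deviations, Gallavotti-Cohen functional, inverse problems, Ax-Schanuel theorem}
\subjclass[2020]{Primary 60F10, 82C05; Secondary 60J60, 49N45}

\begin{abstract}
A diffusion in $\bb R^n$, $n\ge 2$, driven by a potential and by a nonconservative force, starts from an equilibrium point. We observe only the work done by the force in a time window. We prove that, for almost every linearization and arbitrary nonlinear terms, the small noise rate function of this scalar, as the window varies, determines the Taylor series of the potential and of the force up to an orthogonal transformation. For analytic coefficients it thus determines the whole dynamics. The proof uses the Ax-Schanuel theorem to show that the curve of optimal fluctuations is Zariski dense in a variety of dimension $n+1$.
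\end{abstract}

\maketitle

\section{Introduction}
\label{s:0}

The fluctuation theorem, discovered by Gallavotti and Cohen for chaotic systems \cite{GC} and extended to Markov processes in \cite{Kur,LS}, is a symmetry of the large deviations of the entropy production. Since it holds for every model, it cannot distinguish one model from another. It is then natural to ask how much of the dynamics can be read from the rate function itself. Bertini and Di Ges\`u \cite{BD} undertook the study of the small noise limit with the expectation that it would expose such model dependent information, and questions of this kind are now the subject of thermodynamic inference \cite{Sei}. We show that, for generic analytic diffusions, the small noise rate functions on finite time windows contain all the information there is.

Consider the stochastic differential equation in $\bb R^n$
\begin{equation}
\label{se}
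d\xi_t = c(\xi_t)\,dt+\sqrt\epsilon\, d\beta_t\;,\qquad \xi_0=0\;,\qquad c=-\tfrac12\nabla V+b\;,
\end{equation}
where $\beta$ is a Brownian motion and both $\nabla V$ and the nonconservative force $b$ vanish at the origin. The Gallavotti-Cohen functional is the power dissipated by $b$,
\begin{equation}
\label{w}
W_T=\frac 2T\int_0^T\langle b(\xi_t),\circ\, d\xi_t\rangle\;.
\end{equation}
As $\epsilon\to0$, the probability that $W_T\approx q$ behaves as $\exp\{-\epsilon^{-1}S_T(q)\}$, where
\begin{equation}
\label{S}
S_T(q)=\inf\Big\{\frac12\int_0^T\!dt\,|\dot\varphi_t-c(\varphi_t)|^2 \::\: \varphi_0=0\,,\ \frac2T\int_0^T\!dt\,\langle b(\varphi_t),\dot\varphi_t\rangle=q\Big\}\;.
\end{equation}

The work done so far on this asymptotic concerns the direct problem. In \cite{BD}, where $b$ is orthogonal to $\nabla V$, formula \eqref{S} is derived and the limit $s$ of $S_T/T$ is identified. Raqu\'epas \cite{Raq} removes the orthogonality and, letting first $T\to\infty$, describes the fluctuations of order $\epsilon$ by the linearizations at the equilibria. Bertini, Gabrielli and Landim \cite{BGL} prove a large deviation principle for the empirical process in either order of the limits.

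The inverse results known to us need richer data or a finite state space. Donsker and Varadhan \cite{DV} recover an elliptic operator, up to natural equivalences, from its principal eigenvalues under \emph{all} potentials. For finite chains, Pemmasani \cite{Pem} describes what is determined by the joint law, or by the large deviations, of the occupation times of all the states. The cumulants of a single current of a finite system give access to the characteristic polynomial of the tilted generator \cite{Bru}. In general, the fluctuations of one current are used to derive inequalities, such as the thermodynamic uncertainty relation \cite{Gin}.

\medskip
Informally, our main result is that
\begin{equation*}
\text{the function } (T,q)\mapsto S_T(q) \text{ determines } V \text{ and } b \text{ up to an orthogonal map.}
\end{equation*}
For smooth coefficients this refers to the Taylor series at the origin, and for analytic ones it holds on all of $\bb R^n$. Thus $n+1$ functions of $n$ variables are determined by one function of two variables, with no observation of the position. Only the germ of $S_T$ at $q=0^+$ is used, for $T$ in an arbitrarily short interval. The linearization at the origin has to avoid a set of measure zero, while no condition is imposed on the higher Taylor coefficients. Uniqueness holds among all systems, generic or not, of dimension at most $n$.

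It matters that $T$ is finite. The limit $s$ does not see how $c$ is split, and for a linear drift it is homogeneous and so reduces to two slopes. Some genericity is needed as well: for $V=0$ we exhibit two irreversible diffusions in $\bb R^3$ which are not congruent and have the same $S_T$ for all $T$. The null set that we remove also contains the orthogonal splittings of \cite{BD}, about which we make no claim. On the other hand, for almost every linearization of the drift $c$, the result applies to almost every splitting of $c$, and changing the splitting only adds a boundary term to \eqref{w}. We prove uniqueness and do not address stability.

\medskip
As in the inverse spectral theory of analytic domains and potentials \cite{Zel,GU}, the Taylor coefficients are determined one degree at a time. In contrast with those works, no symmetry is assumed. At leading order $S_T$ is linear in $q>0$, which corresponds to the exponential tails of the work in linear systems \cite{KNP}. The slope is given by an eigenvalue $\lambda(T)$ of a Hamiltonian boundary value problem. Each further order contributes the integral of an unknown polynomial along the corresponding eigenfunction. The difficulty is that this gives only a one parameter family of paths, whatever the dimension.

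We overcome it by a transcendence argument. Let $\pm\omega_j(\lambda)$ be the exponents of the Hamiltonian system. Using Ax's theorem \cite{Ax}, we show that the eigenvalue equation is the only algebraic relation among $\lambda$, $T$ and $e^{\omega_1T},\dots,e^{\omega_nT}$. An identity along the optimal paths therefore extends to a variety of dimension $n+1$. For the linear part this leads to a factorization problem for exponential polynomials, which we treat in the spirit of Ritt \cite{Ritt}. The recovery of an irreducible determinant from one branch of its zeros is also used in \cite{Pem}, and the recovery of the matrices from the determinant is akin to the principal minor problem \cite{Loe}. For the nonlinear terms we are led to an overdetermined cohomological equation, which we show to have only the trivial solution.

\section{Notation and results}
\label{s:1}

We write $\langle x,y\rangle=\sum_j x_jy_j$ and $|x|^2=\langle x,x\rangle$, also for vectors over fields other than $\bb R$. A \emph{system} of dimension $n$ is a pair $(V,b)$, with $V\in C^\infty(\bb R^n)$ and $b\in C^\infty(\bb R^n;\bb R^n)$, which satisfies the following conditions, where $c:=-\frac12\nabla V+b$:
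\begin{itemize}
\item[(\textbf{A})] $\langle c(x),x\rangle\le\Gamma\,(1+|x|^2)$ for some constant $\Gamma$ and all $x\in\bb R^n$;
\item[(\textbf{B})] $V(0)=0$, $\nabla V(0)=0$ and $b(0)=0$.
\end{itemize}
Condition (\textbf{A}) rules out explosions in \eqref{se}. The origin need not be stable, nor the only equilibrium. The \emph{linearization} of the system consists of the matrices
\begin{equation*}
Q:=\tfrac12 D^2V(0)\;,\qquad K:=Db(0)\;,\qquad C:=K-Q=Dc(0)\;.
\end{equation*}
We call the system \emph{generic} if $n\ge2$ and the numbers $Q_{ij}$, $i\le j$, and $K_{ij}$ are algebraically independent over $\bb Q$. The linearizations so excluded form a countable union of algebraic hypersurfaces, hence a meagre set of Lebesgue measure zero.

Let $\mc H_T$ be the Hilbert space of absolutely continuous paths $\varphi:[0,T]\to\bb R^n$ with $\varphi_0=0$ and $\|\varphi\|^2:=\int_0^T\!dt\,|\dot\varphi_t|^2<\infty$. On $\mc H_T$ set
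\begin{equation*}
I_T(\varphi):=\frac12\int_0^T\!dt\,|\dot\varphi_t-c(\varphi_t)|^2\;,\qquad
J_T(\varphi):=\int_0^T\!dt\,\langle b(\varphi_t),\dot\varphi_t\rangle\;,
\end{equation*}
so that $S_T(q)=\inf\{I_T(\varphi): J_T(\varphi)=Tq/2\}$. As $\epsilon\to0$, the law of $W_T$ satisfies a large deviation principle with speed $\epsilon^{-1}$ and rate function $S_T$. This is \cite[Thm.~4.2]{BD}. The proof given there applies the Freidlin-Wentzell estimates, in the form of \cite{Aze}, to the process $(\xi_t,tW_t)$, and works equally under (\textbf{A}). Below we only use the variational definition of $S_T$.

For an orthogonal matrix $R$, the system $(V,b)^R:=(V\circ R,\,R^{-1}b\circ R)$ has the same rate functions as $(V,b)$. We say that $(V,b)$ and $(V',b')$ \emph{agree to order $N$} if
\begin{equation*}
V'(x)-V(x)=O(|x|^{N+1})\;,\qquad b'(x)-b(x)=O(|x|^{N})\qquad\text{as } x\to0\;.
\end{equation*}
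Throughout the paper, a prime refers to the second system and never to a derivative.

\begin{theorem}
\label{t:mr}
Let $(V,b)$ be a generic system of dimension $n$, let $(V',b')$ be any system of dimension $n'\le n$, and let $N\ge2$ be an integer. The following statements are equivalent.
\begin{itemize}
\item[(i)] We have $n'=n$, and there is an orthogonal matrix $R$ such that $(V,b)$ and $(V',b')^R$ agree to order $N$.
\item[(ii)] For every $T>0$
\begin{equation}
\label{close}
S'_T(q)=S_T(q)+o\big(q^{N/2}\big)\qquad\text{as } q\downarrow0\;.
\end{equation}
\item[(iii)] The relation \eqref{close} holds for uncountably many $T>0$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{t:an}
Let the two systems of Theorem~\ref{t:mr} be real analytic. Assume that, for uncountably many $T$, the functions $S_T$ and $S'_T$ coincide in a right neighborhood of $0$. Then $n'=n$ and $(V,b)=(V',b')^R$ on $\bb R^n$ for some orthogonal matrix $R$.
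\end{theorem}

\noindent\emph{Remark.}
If both systems are generic they can be exchanged, so no assumption on the dimensions is needed and the rate functions also determine the number of degrees of freedom. In the analytic case they determine every property of \eqref{se} which is invariant under orthogonal maps. Examples are the attractors far from the origin, the barriers between them, and the statistics of the entropy production at any noise level.

\medskip
In Section~\ref{s:small} we expand $S_T$ near $q=0$ and reduce both theorems to two statements on the linearized problem. The transcendence result on which these rest is proven in Section~\ref{s:tr}, and the two statements in Sections~\ref{s:lin} and \ref{s:nl}. Section~\ref{s:ex} shows that the hypotheses of Theorem~\ref{t:mr} cannot be dropped.

\section{Asymptotic of the rate function for small power}
\label{s:small}

Set $\Sigma_T(w):=S_T(2w/T)=\inf\{I_T:J_T=w\}$. Let $I^0_T$ and $J^0_T$ be the quadratic forms obtained from $I_T$ and $J_T$ on replacing $c(x)$ by $Cx$ and $b(x)$ by $Kx$, and define
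\begin{equation}
\label{lam}
\lambda(T):=\inf\big\{I^0_T(\phi)\,:\: \phi\in\mc H_T\,,\ J^0_T(\phi)=1\big\}\in(0,+\infty]\;.
\end{equation}
A minimizer in \eqref{lam} is called an \emph{optimal profile}. If $K$ is not symmetric, in particular for a generic system, $J^0_T$ is positive on some loop and so $\lambda(T)<\infty$.

\begin{lemma}
\label{t:first}
For each system and each $T>0$ we have $\Sigma_T(w)/w\to\lambda(T)$ as $w\downarrow0$. If $\lambda(T)<\infty$, the infimum $\Sigma_T(w)$ is attained for small $w>0$. In this case, given $w_k\downarrow0$ and corresponding minimizers $\varphi^k$, a subsequence of $\varphi^k/\sqrt{w_k}$ converges weakly to an optimal profile.
\end{lemma}

\begin{proof}
By (\textbf{A}) and (\textbf{B}), $\langle c(x),x\rangle$ is bounded above by a multiple of $|x|^2$. Gronwall's lemma then bounds $\sup_t|\varphi_t|^2$ by a multiple of $I_T(\varphi)$. Hence, on the set $\{I_T\le1\}$, also $\|\varphi\|^2$ is bounded by a multiple of $I_T(\varphi)$. Weak convergence in $\mc H_T$ implies uniform convergence. Along weakly convergent sequences, $J_T$ and $J^0_T$ are therefore continuous, while $I_T$ and $I^0_T$ are lower semicontinuous. Moreover, $I_T-I^0_T$ and $J_T-J^0_T$ are $O(\|\varphi\|^3)$ near the origin.

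If $J^0_T(\phi)=1$, we can solve $J_T(r\phi)=w$ with $r=\sqrt w\,(1+o(1))$. This gives $\varlimsup\Sigma_T(w)/w\le\lambda(T)$. Conversely, let $J_T(\varphi^k)=w_k\downarrow0$ and $I_T(\varphi^k)/w_k\to\ell<\infty$. Then $\varphi^k/\sqrt{w_k}$ is bounded, and each weak limit point $\phi$ satisfies $J^0_T(\phi)=1$ and $I^0_T(\phi)\le\ell$. The convergence statements follow. Minimizers exist, by the direct method, as soon as $\Sigma_T(w)<1$.
\end{proof}

A \emph{perturbation of order $N$} is a pair $(\hat V,\hat b)$, where $\hat V$ is a homogeneous polynomial of degree $N$ and $\hat b$ is a homogeneous polynomial vector field of degree $N-1$. With $\hat c:=\hat b-\frac12\nabla\hat V$, we associate to it
\begin{equation}
\label{P}
P_\lambda(x,v):=\langle\hat c(x),Cx-v\rangle-\lambda\langle\hat b(x),v\rangle\;,\qquad
\mc P_T(\phi):=\int_0^T\!dt\,P_{\lambda(T)}(\phi_t,\dot\phi_t)\;.
\end{equation}

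\begin{lemma}
\label{t:comp}
Let $N\ge3$ and $\lambda(T)<\infty$. Assume that $V'-V=\hat V+O(|x|^{N+1})$ and $b'-b=\hat b+O(|x|^N)$, where $(\hat V,\hat b)$ is a perturbation of order $N$. Let $w_k\downarrow0$, and let $\varphi^k$ be minimizers for $\Sigma_T(w_k)$ such that $\varphi^k/\sqrt{w_k}$ converges weakly to $\phi$. Then
\begin{equation*}
\Sigma'_T(w_k)\le\Sigma_T(w_k)+w_k^{N/2}\big[\mc P_T(\phi)+o(1)\big]\;.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\hat I:=\int_0^T\!dt\,\langle\hat c(\phi_t),C\phi_t-\dot\phi_t\rangle$ and $\hat J:=\int_0^T\!dt\,\langle\hat b(\phi_t),\dot\phi_t\rangle$. These expressions are affine in $\dot\phi$, and $2N-2>N$. Hence
\begin{equation*}
I'_T(\varphi^k)=\Sigma_T(w_k)+w_k^{N/2}[\hat I+o(1)]\;,\qquad
J'_T(\varphi^k)=w_k+w_k^{N/2}[\hat J+o(1)]\;.
\end{equation*}
Uniformly for $r\in[1/2,2]$, the derivatives in $r$ of $I'_T(r\varphi^k)$ and $J'_T(r\varphi^k)$ are respectively $2rw_k[\lambda(T)+o(1)]$ and $2rw_k[1+o(1)]$. There is thus $r_k\to1$ such that $J'_T(r_k\varphi^k)=w_k$, and
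$I'_T(r_k\varphi^k)=\Sigma_T(w_k)+w_k^{N/2}[\hat I-\lambda(T)\hat J+o(1)]$.
\end{proof}

The core of the paper is the proof of the next two propositions.

\begin{proposition}
\label{t:lin}
Let $(V,b)$ be generic and $n'\le n$. If $\lambda'(T)=\lambda(T)$ for uncountably many $T$, then $n'=n$ and there is an orthogonal matrix $R$ such that $C'=RCR^{-1}$ and $K'=RKR^{-1}$.
\end{proposition}

\begin{proposition}
\label{t:nl}
Let $(V,b)$ be generic and let $(\hat V,\hat b)\ne0$ be a perturbation of order $N\ge3$. For all but countably many $T$, the optimal profile $\phi$ is unique up to sign and $\mc P_T(\phi)\ne0$.
\end{proposition}

Granting them for the moment, we prove the main results.

\begin{proof}[Proof of Theorem~\ref{t:mr}]
Assume (i). For $N=2$, statement (ii) follows from Lemma~\ref{t:first}. For $N\ge3$ it follows from Lemma~\ref{t:comp} with the zero perturbation, applied in both directions. Clearly (ii) implies (iii).

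Assume (iii). By Lemma~\ref{t:first} and Proposition~\ref{t:lin}, $n'=n$ and we may suppose that the two linearizations are equal. The reflected system $(V',b')^{-1}$, which corresponds to $R=-1$, has again the same linearization. Suppose by contradiction that neither $(V',b')$ nor its reflection agrees with $(V,b)$ to order $N$. The lowest order terms of their differences from $(V,b)$ are then two nonzero perturbations, with orders between $3$ and $N$. Choose $T$ such that \eqref{close} holds and the conclusion of Proposition~\ref{t:nl} holds for both perturbations.

By Lemma~\ref{t:first} there is $w_k\downarrow0$ along which rescaled minimizers for $\Sigma_T$ converge weakly to an optimal profile $\phi$, and rescaled minimizers for $\Sigma'_T$ converge weakly to $\pm\phi$. Reflection changes the sign of the minimizers. Replacing $(V',b')$ by its reflection if necessary, we may thus assume that both limits are $\phi$. Let $N_0\le N$ be the order of the corresponding perturbation. Lemma~\ref{t:comp}, applied in both directions, gives
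\begin{equation*}
w_k^{-N_0/2}\big[\Sigma'_T(w_k)-\Sigma_T(w_k)\big]\longrightarrow\mc P_T(\phi)\neq0\;,
\end{equation*}
which contradicts \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:an}]
The orthogonal matrices for which (i) holds form nonempty compact sets that decrease with $N$. For $R$ in their intersection, the analytic systems $(V,b)$ and $(V',b')^R$ have the same Taylor series.
\end{proof}

\section{Transcendence of the optimal profiles}
\label{s:tr}

In this section and in the next two, $(V,b)$ is generic. Set
\begin{equation*}
\theta:=1+\lambda\;,\qquad F:=C+\lambda K=\theta K-Q\;,\qquad M:=C^\top C\;,\qquad E:=F^\top F-M\;.
\end{equation*}
An optimal profile is a critical point of $I^0_T-\lambda J^0_T$ with $\lambda=\lambda(T)$. The associated momentum is $p=v-Fx$, where $v=\dot x$, and the Hamiltonian is
\begin{equation}
\label{H}
H(x,p)=\tfrac12|p|^2+\langle p,Fx\rangle+\tfrac12\langle x,Ex\rangle\;.
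\end{equation}
The equation of motion reads
\begin{equation}
\label{el}
\ddot x=\theta\,(C-C^\top)\,\dot x+Mx\;.
\end{equation}
The critical points are the solutions which go in time $T$ from the Lagrangian subspace $L_0:=\{x=0\}$ to the Lagrangian subspace $L_1:=\{p=0\}$. Let $\Delta(\lambda,T)$ be the determinant of the map $p_0\mapsto p_T$ on the solutions with $x_0=0$. It is an entire function, $\Delta(\lambda,0)=1$, and $\Delta(\lambda(T),T)=0$.

Parametrize the paths by $\dot\phi-C\phi$ and rescale time to $[0,1]$. Then $1/\lambda(T)$ is the largest eigenvalue, which is positive, of a compact self-adjoint operator depending analytically on $T$. By Rellich's theorem \cite[Ch.~VII]{Kato} it is locally the maximum of finitely many analytic functions. It is not constant on any interval, because $\Delta(\lambda,\cdot)$ never vanishes identically. We call $T_0$ \emph{regular} if $\lambda(\cdot)$ is analytic with nonzero derivative near $T_0$. All but countably many $T_0$ are regular. Consequently, each uncountable subset of $(0,\infty)$ has a regular accumulation point.

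Fix a regular $T_0$ and regard $T$ as an analytic function of $\lambda$ near $\lambda(T_0)$. The convergent Puiseux series at $\lambda(T_0)$ form an algebraically closed differential field, with field of constants $\bb C$. A nonzero element of it has no zeros in a small punctured disc. We denote by $\Bbbk$ the algebraic closure of $\bb C(\lambda)$ in this field, and view $(H,L_0,L_1)$ as defined over $\Bbbk$.

\begin{lemma}
\label{t:coord}
There are linear symplectic coordinates $(\alpha,\beta)$ on $\Bbbk^{2n}$ in which
\begin{equation}
\label{nf}
H=\sum_{j=1}^n\omega_j\alpha_j\beta_j\;,\qquad L_0=\{\beta=A\alpha\}\;,\qquad L_1=\{\alpha=B\beta\}\;,
\end{equation}
where $A$ and $B$ are symmetric and their entries $A_{ij},B_{ij}$, $i\le j$, are algebraically independent over $\bb Q$. Moreover, $\omega_1,\dots,\omega_n\in\Bbbk$ are linearly independent over $\bb C$.
\end{lemma}

\begin{proof}
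The map $(C,Q)\mapsto(F,M)=(\theta C+\lambda Q,\,C^\top C)$ has invertible differential at $C=1$. Indeed, on its kernel the variation of $C$ is antisymmetric by the second component and symmetric by the first. The map is therefore dominant. The free entries of $(C,Q)$ are algebraically independent over $\bb Q(\lambda)$, so the same holds for $(F,M)$ and hence for $(F,E)$.

Let $\mc T$ be the irreducible variety of triples formed by a quadratic form and two Lagrangian subspaces. A general triple is symplectically equivalent to one of the form \eqref{H}, with the subspaces $\{x=0\}$ and $\{p=0\}$. It is also equivalent to one of the form \eqref{nf}. Since $\Bbbk$ has infinite transcendence degree over $\bb Q$, the first fact shows that some symplectic map over $\Bbbk$ moves $(H,L_0,L_1)$ to a point of $\mc T$ which is generic over $\bb Q$. By the second fact, this point is the image of a triple \eqref{nf} with algebraically independent parameters.

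The $\pm\omega_j$ are the roots of $\det\big(\omega^2-\theta\omega(C-C^\top)-M\big)$. The square of the Wronskian of $\omega_1,\dots,\omega_n$ is invariant under permutations and changes of sign. It is thus a rational function of $(\lambda,C)$ with rational coefficients, regular where the roots are simple, and it suffices to show that it is nonzero for one matrix $C$. For a $2\times2$ matrix,
\begin{equation*}
(\omega_1\pm\omega_2)^2=\tr(C^\top C)\pm2\det C-\theta^2(C_{12}-C_{21})^2\;.
\end{equation*}
Take $C$ block diagonal, with general $2\times2$ blocks and, if $n$ is odd, one $1\times1$ block. The $\omega_j$ then span the same space as $2[n/2]$ square roots of quadratic polynomials with simple and pairwise distinct zeros, together with a nonzero constant if $n$ is odd. These functions are linearly independent, as one sees from their branch points.
\end{proof}

In the coordinates \eqref{nf} the flow is $\dot\alpha_j=\omega_j\alpha_j$, $\dot\beta_j=-\omega_j\beta_j$. Put $z_j=e^{-\omega_jT}$ and identify $z$ with a diagonal matrix. A solution goes in time $T$ from $(\alpha,A\alpha)\in L_0$ to $(B\beta,\beta)\in L_1$ if and only if
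\begin{equation}
\label{inc}
\beta=zA\alpha\;,\qquad\alpha=zB\beta\;.
\end{equation}
We first study these equations with $z$ as a free variable. By the Cauchy-Binet formula,
\begin{equation}
\label{D}
\mc D(z):=\det(1-zBzA)=\sum_{|I|=|J|}(-1)^{|I|}\det B_{IJ}\,\det A_{JI}\,\prod_{i\in I}z_i\prod_{j\in J}z_j\;.
\end{equation}
Hence $\mc D(0)=1$, every monomial $z_iz_j$ occurs in $\mc D$, and the Newton polytope of $\mc D$ is $[0,2]^n$. Define the varieties
\begin{align*}
Z&:=\{z\in(\Bbbk^*)^n:\ \mc D(z)=0\}\;,\\
\mc Z&:=\{(z,\alpha,\beta):\ z\in(\Bbbk^*)^n\,,\ \alpha\ne0\,,\ \eqref{inc}\text{ holds}\}\;,\\
\mc W&:=\{(\alpha,\beta):\ \alpha_j(A\alpha)_j=\beta_j(B\beta)_j\,,\ j=1,\dots,n\}\;.
\end{align*}
Thus $\mc W$ consists of the pairs of points of $L_0$ and $L_1$ at which the first integrals $\alpha_j\beta_j$ take the same values. The variety $\mc Z$ projects onto $Z$ and into $\mc W$.

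\begin{lemma}
\label{t:irr}
The varieties $\mc W$ and $\mc Z$ are irreducible of dimension $n$, and the projection $\mc Z\to\mc W$ is dominant. At the generic point of $Z$ the kernel of $1-zBzA$ has dimension one. For each integer $l\ge1$, the Laurent polynomial $\mc D(z_1^l,\dots,z_n^l)$ is irreducible over $\Bbbk$.
\end{lemma}

\begin{proof}
\emph{Step 1. The variety $\mc W$.}
For $J\subset\{1,\dots,n\}$, let $\mc W_J$ be the part of $\mc W$ on which $(\alpha_j,\beta_j)\ne(0,0)$ exactly for $j\in J$. It is defined by the $|J|$ equations with $j\in J$, whose differentials with respect to the parameters $A_{jj},B_{jj}$ are independent. By generic smoothness \cite[Cor.~III.10.7]{Har}, their differentials with respect to $(\alpha_j,\beta_j)_{j\in J}$ are independent on $\mc W_J$. In particular $\mc W_J$, if not empty, has pure dimension $|J|$. Hence $\mc W$ is a complete intersection of dimension $n$.

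Let $i\notin J$. The definition of $\mc W_J$ does not involve the $i$-th rows of $A$ and $B$. By algebraic independence,
\begin{equation}
\label{row}
(A\alpha)_i\text{ vanishes identically on a component of }\mc W_J\text{ only if }\alpha\text{ does,}
\end{equation}
and likewise for $(B\beta)_i$ and $\beta$. If $|J|=n-1$, the differential of the $i$-th equation on $\mc W_J$ is $(A\alpha)_i\,d\alpha_i-(B\beta)_i\,d\beta_i$. It is therefore independent of the other differentials on a dense open subset of $\mc W_J$. Thus $\mc W$ is regular in codimension one, and so it is normal \cite[Prop.~II.8.23]{Har}. Being a cone, it is connected, and hence irreducible.

\smallskip\noindent
\emph{Step 2. The variety $\mc Z$.}
Every component of $\mc Z$ has dimension at least $3n-2n=n$. Over $\mc W_J$, the equations \eqref{inc} determine $z_j$ for $j\in J$ and force $(A\alpha)_i=0$ for $i\notin J$. If $|J|<n$, then by \eqref{row} the part of $\mc Z$ over $\mc W_J$ has dimension at most $(|J|-1)+(n-|J|)<n$. The part over $\mc W_{\{1,\dots,n\}}$ is thus dense in $\mc Z$, and it projects injectively into $\mc W$. By Step~1, $\mc Z$ is irreducible of dimension $n$ and dominates $\mc W$. It follows that the hypersurface $Z$ is irreducible and that the generic fiber of $\mc Z\to Z$ has dimension one.

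\smallskip\noindent
\emph{Step 3. The polynomial $\mc D$.}
Since $Z$ is irreducible and $\mc D(0)\ne0$, the polynomial $\mc D$ is a power of an irreducible one. On the $i$-th axis it equals $1-A_{ii}B_{ii}z_i^2$, which has simple zeros, so $\mc D$ is irreducible. At such a zero the $z_j$, $j\neq i$, are local coordinates on $\{\mc D=0\}$. As $n\ge2$, for each $j$ the function field of $Z$ therefore has a discrete valuation equal to $1$ on $z_j$ and to $0$ on the other coordinates. By Kummer theory, adjoining the $l$-th roots of $z_1,\dots,z_n$ to this field gives an extension of degree $l^n$. This is the last assertion.
\end{proof}

We now recall Ax's theorem \cite[Thm.~3]{Ax} in the form that we need. \emph{Let $y_1,\dots,y_k$, $k\ge1$, be bounded convergent Puiseux series which are linearly independent over $\bb Q$ modulo $\bb C$. Then $\bb C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+1$ over $\bb C$.} Note that $T$ and the $\omega_j$ are bounded.

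\begin{proposition}
\label{t:ax}
The point $z=(e^{-\omega_1T},\dots,e^{-\omega_nT})$ is a generic point of $Z$ over $\Bbbk$, and $T$ is transcendental over $\Bbbk(z)$.
\end{proposition}

\begin{proof}
We have $\mc D(z)=0$ because $\Delta(\lambda(T),T)=0$. Let $\Lambda_0$ be the group of the $r\in\bb Z^n$ such that $\langle r,\omega\rangle T\in\bb C$, and suppose that $\Lambda_0\ne0$. Then $T\in\Bbbk$. Since the $\omega_j$ are linearly independent over $\bb C$, the group $\Lambda_0$ has rank one. Its generator $r^n$ is primitive, so it belongs to a basis $r^1,\dots,r^n$ of $\bb Z^n$. By Ax's theorem, the monomials $z^{r^1},\dots,z^{r^{n-1}}$ are algebraically independent over $\Bbbk$. Thus $z$ is a generic point of $Z$. As $z^{r^n}$ is constant, $\mc D$ divides a binomial. This is impossible, because its Newton polytope has dimension $n\ge2$.

Hence $\Lambda_0=0$, and by Ax's theorem $\Bbbk(T,z)$ has transcendence degree at least $n$ over $\Bbbk$. That of $\Bbbk(z)$ is at most $n-1$, and both statements follow.
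\end{proof}

\section{Determination of the linearization}
\label{s:lin}

\begin{proof}[Proof of Proposition~\ref{t:lin}]
Let $T_0$ be a regular accumulation point of the set on which $\lambda'(T)=\lambda(T)$. By analyticity, $\Delta'(\lambda(T),T)=0$ near $T_0$. We use the notation of Section~\ref{s:tr} at $T_0$. Let $\pm\omega'_1,\dots,\pm\omega'_{n'}\in\Bbbk$ be the exponents of the flow of $H'$, with multiplicity.

\smallskip\noindent
\emph{Step 1. The first determinant divides the second.}
Let $\bb L\subset\Bbbk$ be a finitely generated additive group which contains all the $\omega_j$ and $\omega'_j$. By enlarging it, we may assume that $\omega_1/l,\dots,\omega_n/l$ are part of a basis for some $l\ge1$. Let $\mc R$ be the ring of finite formal sums $\sum_{\sigma\in\bb L}f_\sigma(\tau)\,e^{-\sigma\tau}$, with $f_\sigma\in\Bbbk[\tau]$. It is a Laurent polynomial ring over $\Bbbk[\tau]$, hence factorial. The Newton polytope of an element is the convex hull in $\bb L\otimes\bb R$ of its support $\{\sigma:f_\sigma\ne0\}$. Newton polytopes add under multiplication.

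We regard $\mc D$ as an element of $\mc R$ by setting $z_j=e^{-\omega_j\tau}$. It is irreducible by Lemma~\ref{t:irr}. Since $T\notin\Bbbk$, Ax's theorem applies to the products of $T$ with a basis of $\bb L$. It shows that the kernel of the substitution $\tau=T$ is a prime ideal of height at most one. This kernel is therefore generated by $\mc D$.

The function $\Delta'$ is a matrix element of the $n'$-th exterior power of the flow of $H'$. Its exponents are thus sums of $n'$ of the $2n'$ numbers $\pm\omega'_j$. Hence $\mc D':=\exp\{-\tau\sum_j\omega'_j\}\,\Delta'(\lambda,\tau)$ is an element of $\mc R$ supported in $\langle\mc M_{n'},\omega'\rangle$, where
\begin{equation*}
\mc M_k:=\big\{m\in\{0,1,2\}^k:\ m_1+\dots+m_k\text{ is even}\big\}\;.
\end{equation*}
It is nonzero, as it equals $1$ at $\tau=0$, and it vanishes at $\tau=T$. So $\mc D$ divides $\mc D'$.

\smallskip\noindent
\emph{Step 2. The two determinants are proportional.}
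The Newton polytope of $\mc D$ is the $n$-dimensional parallelepiped $\Pi=\sum_j[0,2]\,\omega_j$. That of $\mc D'$ contains a translate of $\Pi$ and lies in $\Pi'=\sum_j[0,2]\,\omega'_j$. Therefore $n'=n$, and $\omega$ and $\omega'$ are bases of the same rational vector space. We may then take $\bb L$ of rank $n$. Let $\Lambda$ and $\Lambda'$ be the lattices of the integer combinations of the $\omega_j$, respectively the $\omega'_j$, whose coefficients have even sum. The support of $\mc D$ generates $\Lambda$. Let $g$ be the index of $\Lambda'$ in $\Lambda+\Lambda'$, so that $g\Lambda\subset\Lambda'$.

A character of $\bb L/\Lambda'$ acts on $\mc R$ by multiplying $f_\sigma$ by its value at $\sigma$. This action fixes $\mc D'$. The orbit of $\mc D$ consists of $g$ irreducible elements, no two of which are associate, since they have the same support and constant term. Their product divides $\mc D'$. The quotient is invariant, hence supported in $\Lambda'$. For $\sigma$ in its support we get $\sigma+g\Pi\subset\Pi'$, and so
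\begin{equation*}
\sigma+g\,\langle\mc M_n,\omega\rangle\ \subset\ \Pi'\cap\Lambda'=\langle\mc M_n,\omega'\rangle\;.
\end{equation*}
The two sides have the same cardinality, so they are equal. Thus $\sigma$ is unique and $\Lambda'=g\Lambda$. The definition of $g$ now gives $g=g^n$, that is $g=1$. Then $\Pi'$ is a translate of $\Pi$, and after relabeling and changing signs we may assume $\omega'=\omega$. The flow of $H'$ is then diagonalizable, so no power of $\tau$ occurs in $\mc D'$, and $\mc D'\in\Bbbk^*\mc D$.

Choose symplectic coordinates in which $H'=\sum_j\omega_j\alpha'_j\beta'_j$. The constant term of $\mc D'$ is nonzero. This means that $L'_0$ is transversal to $\{\alpha'=0\}$ and that $L'_1$ is transversal to $\{\beta'=0\}$. The second triple thus has the form \eqref{nf}, and, as polynomials in $z$,
\begin{equation}
\label{dd}
\det(1-zB'zA')=\det(1-zBzA)\;.
\end{equation}

\smallskip\noindent
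\emph{Step 3. The coordinates can be chosen so that $(A',B')$ is $(A,B)$ or $(B,A)$.}
We are free to replace $(A',B')$ by $(hA'h,\,h^{-1}B'h^{-1})$, with $h$ diagonal and invertible. Taking logarithms in \eqref{dd}, we see that $\tr(zBzA)^k$ is the same for the two pairs, for every $k$. For $k=1$ this gives $A'_{ij}=\rho_{ij}A_{ij}$ and $B'_{ij}=B_{ij}/\rho_{ij}$ for some nonzero $\rho_{ij}=\rho_{ji}$. We choose $h$ so that $\rho_{ii}=1$.

Consider the coefficient of $z_i^2z_jz_l$ in $\tr(zBzA)^2$, where $j,l\ne i$ and possibly $j=l$. Up to a multiple of $A_{ij}B_{ij}A_{il}B_{il}$, which is the same for both pairs, it is a positive integer times $X_1+X_2$, where
\begin{equation*}
X_1=B_{ii}A_{ij}B_{jl}A_{li}\;,\qquad X_2=A_{ii}B_{ij}A_{jl}B_{li}\;.
\end{equation*}
Hence $\rho:=\rho_{ij}\rho_{il}/\rho_{jl}$ solves $X_1\rho+X_2/\rho=X_1+X_2$. Let $d_i^2=A_{ii}/B_{ii}$ and $\eta_{ij}:=d_id_jB_{ij}/A_{ij}$. Then $X_2/X_1=\eta_{ij}\eta_{il}/\eta_{jl}$, and we have shown that
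\begin{equation*}
\frac{\rho_{ij}\rho_{il}}{\rho_{jl}}\in\Big\{1\,,\ \frac{\eta_{ij}\eta_{il}}{\eta_{jl}}\Big\}\;.
\end{equation*}
The case $j=l$ shows that $\rho_{ij}$ is $\pm1$ or $\pm\eta_{ij}$. The $\eta_{ij}$, $i<j$, are algebraically independent. The case $j\ne l$ therefore shows that the same alternative occurs on the three sides of each triangle, and that the product of the three signs is $1$. The signs can thus be removed by a matrix $h$ with entries $\pm1$. We are left with $(A',B')=(A,B)$ or $(A',B')=(dBd,d^{-1}Ad^{-1})$, which proves the claim.

\smallskip\noindent
\emph{Step 4. Conclusion.}
Suppose that $(A',B')=(B,A)$. The map $(\alpha',\beta')=(\beta,\alpha)$ is antisymplectic, carries $H$ to $H'$, and sends $L_0$ to $L'_1$ and $L_1$ to $L'_0$. It thus has the form $x'=Rp$, $p'=(R^\top)^{-1}x$. By \eqref{H}, $(R^\top R)^{-1}=E$ and $F'=RF^\top R^{-1}$. Therefore
\begin{equation*}
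\tr(F'F')=\tr(FF)\;,\qquad\tr(F'F'^\top)=\tr(F^\top EFE^{-1})
\end{equation*}
as rational functions of $\lambda$. At $\lambda=-1$ both $F=-Q$ and $F'=-Q'$ are symmetric, and we get $\tr Q^2=\tr(QEQE^{-1})$ with $E=Q^2-M$. This is a nontrivial algebraic relation between the symmetric matrices $Q$ and $E$, whose free entries are algebraically independent. This case is thus impossible.

Hence $(A',B')=(A,B)$, and a symplectic map carries $(H,L_0,L_1)$ to $(H',L'_0,L'_1)$. It has the form $x'=Rx$, $p'=(R^\top)^{-1}p$, where $R$ has entries in $\Bbbk$. By \eqref{H}, $R^\top R=1$, $F'=RFR^{-1}$ and $M'=RMR^{-1}$. Now $M$ and $M'$ are real symmetric matrices which do not depend on $\lambda$, and $M$ has simple spectrum. So $R$ maps each real unit eigenvector of $M$ to a real unit eigenvector of $M'$, and is a constant real orthogonal matrix. The identity $C'+\lambda K'=R(C+\lambda K)R^{-1}$ concludes the proof.
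\end{proof}

\section{Determination of the nonlinear terms}
\label{s:nl}

Let $X$ be the derivation of the polynomials in $(x,v)$ along the flow \eqref{el}. Given a perturbation of order $N$, consider the overdetermined problem
\begin{equation}
\label{coh}
X\chi=P_\lambda\;,\qquad\chi=0\ \text{ on }L_0\cup L_1\;,
\end{equation}
where $\chi$ is a homogeneous polynomial of degree $N$ in $(x,v)$ with coefficients in $\bb C(\lambda)$. We stress that the perturbation does not depend on $\lambda$.

\begin{lemma}
\label{t:rigid}
If the linearization is generic and $N\ge3$, then \eqref{coh} is solvable only for $(\hat V,\hat b)=0$.
\end{lemma}

We first show how this lemma is used.

\begin{proof}[Proof of Proposition~\ref{t:nl}]
Fix a regular $T_0$ and let $z$ be as in Proposition~\ref{t:ax}. By Lemma~\ref{t:irr}, the adjugate of $1-zBzA$ has a nonzero column $\alpha\in\Bbbk[z]^n$. Set $\beta=zA\alpha$. For $T\ne T_0$ close to $T_0$, the solutions of the boundary value problem are then the multiples of the one going from $u_0=(\alpha,A\alpha)$ to $u_1=(B\beta,\beta)$. This proves the uniqueness of the optimal profile, up to sign, for all but countably many $T$.

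Suppose that $\mc P_T(\phi)=0$ for uncountably many $T$, and let $T_0$ be a regular accumulation point of them. In the coordinates \eqref{nf}, the monomials are eigenvectors of $X$. The eigenvalue vanishes only for the monomials in the first integrals $\iota=(\iota_j)$, where $\iota_j$ is the product of the $j$-th pair of coordinates. Hence $P_\lambda=G_0(\iota)+X\chi_0$, with $G_0$ and $\chi_0$ homogeneous polynomials over $\Bbbk$. The vanishing of the integrals gives the identity of Puiseux series
\begin{equation*}
T\,G_0(\iota(u_0))+\chi_0(u_1)-\chi_0(u_0)=0\;.
\end{equation*}
As $T$ is transcendental over $\Bbbk(z)$, we deduce that
\begin{equation}
\label{two}
G_0(\iota(u_0))=0\;,\qquad\chi_0(u_0)=\chi_0(u_1)\;.
\end{equation}
If $\rho$ is an indeterminate, the point $(z,\rho\alpha,\rho\beta)$ of $\mc Z$ has transcendence degree $n$ over $\Bbbk$. By Lemma~\ref{t:irr}, $(\rho\alpha,\rho\beta)$ is then a generic point of $\mc W$. By homogeneity, \eqref{two} thus holds for \emph{all} $u_0\in L_0$ and $u_1\in L_1$ such that $\iota(u_0)=\iota(u_1)$.

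The principal minors of $A$ and $B$ are nonzero, so on $L_0$ and on $L_1$ the homogeneous map $\iota$ vanishes only at the origin. Both restrictions are therefore finite maps onto $\Bbbk^n$. It follows that $G_0=0$ and that $\chi_0$ is constant on the fibers of $\iota:L_0\to\Bbbk^n$. On $L_0$, the function $\chi_0$ is thus rational in $\iota$ and integral over $\Bbbk[\iota]$, so it equals $G_1(\iota)$ for a polynomial $G_1$. By \eqref{two} the same identity holds on $L_1$. Then $\chi=\chi_0-G_1(\iota)$ solves \eqref{coh} over $\Bbbk$. This is a linear system with coefficients in $\bb C(\lambda)$, so it also has a solution over $\bb C(\lambda)$, in contradiction with Lemma~\ref{t:rigid}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:rigid}]
We allow complex perturbations, and complex matrices $C,K$ with $C-K$ symmetric. We call $(C,K)$ \emph{rigid} if the only solution of \eqref{coh}, as a linear system in $(\hat V,\hat b,\chi)$, is zero.

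\smallskip\noindent
\emph{Step 1. Rigidity is an open condition.}
Write \eqref{coh} at $l$ values $\lambda_1,\dots,\lambda_l\in\bb C$, with a common perturbation and separate unknowns $\chi_1,\dots,\chi_l$. We claim that $(C,K)$ is rigid if and only if, for some $l$ and some values, the resulting system has only the zero solution. If this holds for some values, it holds for general ones, and evaluating a rational solution there shows that it is zero. Conversely, assume rigidity. For all but finitely many $\lambda$, the problem with $P_\lambda=0$ has only the solution $\chi=0$. For a given nonzero perturbation, \eqref{coh} is solvable for at most finitely many $\lambda$. As the space of perturbations has finite dimension, finitely many values suffice.

Rigidity is thus expressed by the nonvanishing of one of a family of polynomials in $(C,K)$ with rational coefficients. It is therefore enough to find one rigid pair. Suppose moreover that, on a linear family of pairs, \eqref{coh} splits into finitely many independent subsystems. If each subsystem is rigid for some member of the family, the same argument shows that all of them are rigid for a general member.

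\smallskip\noindent
\emph{Step 2. Decoupled pairs.}
Assume that, in some complex linear coordinates, $C=\mathrm{diag}(\mu_j)$, the matrix $K$ is diagonal, and \eqref{el} consists of $n$ scalar equations with exponents $\omega_j^+\ne\omega_j^-$. Then \eqref{coh} splits according to the multidegree $m$, where $m_j$ is the degree in $(x_j,v_j)$ and $\sum_jm_j=N$. In multidegree $m$ we can write
\begin{equation*}
\hat V=2\psi\,x^m\;,\qquad\langle\hat c(x),v\rangle=x^m\sum_jm_ja_j\frac{v_j}{x_j}\;,\qquad u:=\sum_jm_j\mu_ja_j\;,
\end{equation*}
with constants $\psi$ and $a_j$. Here and below $j$ runs over the support of $m$. Define $y_j^\pm$ by $x_j=y_j^++y_j^-$ and $v_j=\omega_j^+y_j^++\omega_j^-y_j^-$. For integer vectors $0\le r\le m$ set
\begin{equation*}
Y_r:=\prod_j\binom{m_j}{r_j}(y_j^+)^{m_j-r_j}(y_j^-)^{r_j}\;,\qquad
\Omega_j(r):=(m_j-r_j)\,\omega_j^++r_j\,\omega_j^-\;,
\end{equation*}
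and $\Omega:=\sum_j\Omega_j$. Then $x^m=\sum_rY_r$, $m_jx^mv_j/x_j=\sum_r\Omega_j(r)Y_r$ and $XY_r=\Omega(r)Y_r$. By \eqref{P}, $P_\lambda=\langle\hat c,Cx-\theta v\rangle-\frac\lambda2X\hat V$. Writing $\chi=\sum_rG(r)Y_r-\lambda\psi x^m$, the problem \eqref{coh} becomes
\begin{gather}
\label{e1}
\Omega(r)\,G(r)=u-\theta\sum_ja_j\Omega_j(r)\;,\\
\label{e2}
\sum_rG(r)Y_r=0\ \text{ on }L_0\;,\qquad\sum_rG(r)Y_r=\lambda\psi\,x^m\ \text{ on }L_1\;.
\end{gather}
In the cases below, $\Omega(r)$ vanishes identically for at most one $r$, and no $Y_r$ vanishes identically on $L_0$. So $a=0$ implies $G=0$ and $\psi=0$, and it suffices to prove that $a=0$. We call $m$ \emph{square-free} if $m_j\le1$ for all $j$.

\smallskip\noindent
\emph{Step 3. Unless $m$ is square-free and $N$ is even, some pair of diagonal matrices is rigid in multidegree $m$.}
Take $C=\mathrm{diag}(\mu_j)$, with algebraically independent $\mu_j$, and $K=\mathrm{diag}(-2\kappa_j\mu_j)$. Then $\omega_j^\pm=\pm\mu_j$. We have $y_j^-=-y_j^+$ on $L_0$ and $y_j^-=\lambda\kappa_jx_j$ on $L_1$. Denote by $\delta^d$ the forward difference in $r$ of multi-order $d$. By the binomial theorem, \eqref{e2} reads
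\begin{equation}
\label{e3}
\delta^mG(0)=0\;,\qquad\sum_{0\le d\le m}\binom md\lambda^{d_1+\dots+d_n}\kappa^d\,\delta^dG(0)=\lambda\psi\;.
\end{equation}
We have $\Omega(r)=0$ only for $r=m/2$. This occurs if all the $m_j$ are even. In that case \eqref{e1} gives $u=0$, and the first equation in \eqref{e3} expresses $G(m/2)$ through the other values. In all cases $G=G^0+\lambda G^1$, where $G^0$ and $G^1$ are linear in $a$ and independent of $\lambda$ and $\kappa$, and
\begin{equation*}
G^0(r)=\frac{2}{\Omega(r)}\sum_j\mu_ja_jr_j\qquad\text{for }r\ne m/2\;.
\end{equation*}

Label the support of $m$ as $\{1,\dots,k\}$ so that $m_1\ge2$ unless $m$ is square-free, and $m_k$ is odd unless all the $m_j$ are even. This is always possible. Take $\kappa_j=h^{k+1-j}$ with $h\to\infty$. For $1\le i\le N$, let $d(i)\le m$ be the multi-index with sum $i$ obtained by filling the first coordinate, then the second, and so on. For $2\le i\le N$, divide the coefficient of $\lambda^i$ in the second equation of \eqref{e3} by $\kappa^{d(i)}$. We get a linear equation for $a$ which converges, as $h\to\infty$, to a nonzero multiple of
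\begin{equation}
\label{e4}
\delta^{d(i)}G^0(0)=0\;.
\end{equation}

If $m$ is square-free and $N$ is odd, the equation with $i=1$ is available too. Indeed, at $\theta=0$ the first equation in \eqref{e3} is $u\,\delta^m(1/\Omega)(0)=0$. In this alternating sum the terms $r$ and $m-r$ are equal, and the linear forms $\Omega(r)$ in $\mu$ are otherwise not proportional. The sum is thus nonzero and $u=0$. Then $G=0$ at $\theta=0$, and the second equation gives $\psi=0$.

It suffices to show that these limiting equations, together with $u=0$ when all the $m_j$ are even, imply $a=0$. They form a triangular system. The equation with $i=1$ in the square-free case, and with $i=2$ otherwise, reads
\begin{equation*}
\frac{2\mu_1a_1}{\Omega(e_1)}=0\;,\qquad\text{respectively}\qquad 4\mu_1a_1\Big[\frac1{\Omega(2e_1)}-\frac1{\Omega(e_1)}\Big]=0\;,
\end{equation*}
so $a_1=0$. If $j\ge 2$ and $a_1=\dots=a_{j-1}=0$, then \eqref{e4} with $d(i)=(m_1,\dots,m_{j-1},1,0,\dots)$ reads
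\begin{equation*}
2\mu_ja_j\;\delta^{d(i)-e_j}(1/\Omega)(e_j)=0\;.
\end{equation*}
The forms $\Omega(r)$ which occur here are distinct and have the same nonzero coefficient of $\mu_k$, namely $m_k$ if $j<k$ and $m_k-2$ if $j=k$. They are thus not proportional, the difference is nonzero, and $a_j=0$. When all the $m_j$ are even, we use this argument only for the indices $j<k$, for which the point $m/2$ does not occur, and we obtain $a_k=0$ from $u=0$.

\smallskip\noindent
\emph{Step 4. One rotating block.}
Let $N\ge4$. Keep $C$ and $K$ as in Step~3 in the coordinates $j\ge3$, and replace $x_1,x_2$ by $x_1\pm\sqrt{-1}\,x_2$, which we again call $x_1,x_2$. In these two coordinates take $C=K=\mathrm{diag}(\mu_1,\mu_2)$, so that $C^\top=\mathrm{diag}(\mu_2,\mu_1)$. Let all the $\mu_j$ and $\kappa_j$ be algebraically independent. The pair is decoupled, with
\begin{equation*}
\omega_1^\pm=\gamma\theta\pm\sigma\;,\qquad\omega_2^\pm=-\gamma\theta\pm\sigma\;,\qquad
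2\gamma=\mu_1-\mu_2\;,\qquad\sigma^2=\mu_1\mu_2+\gamma^2\theta^2\;.
\end{equation*}
We claim that it is rigid in each multidegree with $m_1+m_2\in\{1,2\}$ and $m_j\le1$ for $j\ge3$. For $j\ge3$ in the support, $\Omega_j=\pm\mu_j$ with arbitrary signs. Set $\nu:=\sum_{j\ge3}\Omega_j$. We use that the sums in \eqref{e2} have no poles in $\theta$. At the values of $\theta$ considered below, $\sigma\ne0$ and $\theta\ne0,\pm1$, so the restrictions of the $Y_r$ to $L_0$ and $L_1$ are regular and nonzero there.

Let first $m_2=0$; the case $m_1=0$ is symmetric. For each choice of the signs, $\Omega_1+\nu$ vanishes for a suitable $r_1$ at
\begin{equation*}
2\gamma\theta=\frac{m_1\mu_1\mu_2}{\nu}-\frac{\nu}{m_1}\;,\qquad\text{and, if $m_1=2$, also at }\ 2\gamma\theta=-\nu\;.
\end{equation*}
All these values are distinct, and at each of them exactly one $\Omega(r)$ vanishes. The right hand side of \eqref{e1} must then vanish there, that is,
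\begin{equation*}
u=\theta\,\ell\;,\qquad\ell:=\sum_{j\ge3}(a_j-a_1)\,\Omega_j\;.
\end{equation*}
If $m_1=2$, this holds for two values of $\theta$, so $u=\ell=0$. If $m_1=1$, it gives $\ell=2\gamma u\,\nu/(\mu_1\mu_2-\nu^2)$ for all the choices of the $N-1\ge3$ signs. The mixed difference in three of the signs annihilates $\ell$. It does not annihilate $\nu/(\mu_1\mu_2-\nu^2)$, as the term $\nu^3$ of the expansion in $1/(\mu_1\mu_2)$ shows. So again $u=\ell=0$.

Let now $m_1=m_2=1$. At each of the two opposite values of $\theta$ for which $4\sigma^2=\nu^2$, the form $\Omega$ vanishes for exactly two indices, $r$ and $m-r$. The ratio $Y_r/Y_{m-r}$ equals $\pm1$ on $L_0$, whereas on $L_1$ it is a nonconstant function of the $\kappa_j$. The two equations \eqref{e2} thus imply that $G(r)$ and $G(m-r)$ have no pole. By \eqref{e1},
\begin{equation*}
u=\gamma\theta^2(a_1-a_2)+\theta\,\ell\;,\qquad\ell:=\sum_{j\ge3}\Big(a_j-\frac{a_1+a_2}2\Big)\Omega_j\;.
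\end{equation*}
Comparing the two values of $\theta$ we get $\ell=0$. There are $N-2\ge2$ signs, so $\nu^2$, and hence $\theta^2$, takes at least two values. Therefore $u=0$ and $a_1=a_2$.

In every case $\ell$ vanishes for all the signs, so the $a_j$ are all equal. Since $u=0$, they vanish.

\smallskip\noindent
\emph{Step 5. Conclusion.}
Consider the family of block diagonal pairs, with $2\times2$ blocks and, if $n$ is odd, one $1\times1$ block. On this family \eqref{coh} splits according to the total degrees in the blocks. Fix these degrees. If Step~3 applies to all the multidegrees $m$ compatible with them, a general diagonal pair is rigid for this subsystem.

Otherwise $N\ge4$ is even and some $2\times2$ block, say the first, has degree $1$ or $2$. Restrict to the subfamily in which the other blocks are diagonal. The subsystem then splits further according to $(m_j)_{j\ge3}$. If $m_j\ge2$ for some $j\ge3$, a rigid member is provided by Step~3. If not, it is provided by Step~4. By Step~1, a general block diagonal pair is rigid, and so is every generic linearization.
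\end{proof}

\section{An example of distinct drifts with the same rate functions}
\label{s:ex}

Let $V=0$ and $b(x)=Cx$, with $C$ invertible. We claim that replacing $C$ by $C^\top$ does not change $S_T$. The function $S_T$ is positively homogeneous, and its two slopes are determined by the smallest positive and the largest negative zero of $\Delta(\cdot,T)$. These zeros are values of $\lambda=\theta-1$ for which
\begin{equation*}
\dot x=p+\theta Cx\;,\qquad\dot p=-\theta C^\top p+(1-\theta^2)\,C^\top Cx\;,\qquad x_0=0\;,\quad p_T=0
\end{equation*}
has a nonzero solution. Given such a solution, $p$ is not identically zero, and
\begin{equation*}
\tilde x_t:=(C^\top)^{-1}p_{T-t}\;,\qquad\tilde p_t:=(\theta^2-1)\,Cx_{T-t}
\end{equation*}
is a nonzero solution of the same problem for $C^\top$. The claim follows. Take now
\begin{equation*}
C=-1+U\;,\qquad U=\begin{pmatrix}0&1&0\\0&0&2\\0&0&0\end{pmatrix}.
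\end{equation*}
The drifts $Cx$ and $C^\top x$ define two ergodic irreversible diffusions. For both $U$ and $U^\top$, the orthogonal complement of the kernel inside the kernel of the square is spanned by $e_2$. Since $|Ue_2|=1$ and $|U^\top e_2|=2$, the two matrices are not orthogonally conjugate. Genericity therefore cannot be replaced by irreversibility in Theorem~\ref{t:mr}.

The other two hypotheses are needed as well. If $(V,b)$ is any system, then $V'(x,y)=V(x)+|y|^2$ and $b'(x,y)=(b(x),0)$ define a system of larger dimension with the same rate functions. Finally, let $(V,b)$ be generic and fix finitely many windows for which the optimal profile is unique up to sign. For $N$ large, there is a nonzero perturbation of order $N$ such that $\mc P_T(\phi)=0$ for all of them. Multiply it by a cutoff function and add a multiple of the result to $(V,b)$. By Lemma~\ref{t:comp}, the new system satisfies \eqref{close} for these windows. Only finitely many orthogonal matrices preserve the linearization, so statement (i) fails for all but finitely many multiples. Thus a finite set of windows does not suffice in (iii).

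\end{document}
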